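\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ta}{\tilde{\alpha}}

\title{A short proof of finite-time blowup for the Fourier-restricted
Euler and hypodissipative Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of Miller's blowup
theorems for the Fourier-restricted Euler equation and, when
$\alpha<\frac{\log 3}{6\log 2}$, for the Fourier-restricted hypodissipative
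Navier--Stokes equation. The hypotheses and the explicit bounds on the blowup
time are unchanged.

The proof rests on two observations. Each frequency shell is a regular
hexagon, and in each interacting triad the velocity of the highest mode is
normal to the plane of the triad. One computation then gives the whole
equation in closed form, with no symmetry assumed. Local wellposedness, the
persistence of the symmetries, and the reduction to a dyadic model are all
read off from this formula. We also correct a coefficient in the viscous term
of the reduced system, and show that the original blowup constants remain
valid.
\end{abstract}

\tableofcontents

\section{Introduction}

The incompressible Euler and hypodissipative Navier--Stokes equations can be
written without the pressure by projecting the advection term onto divergence
free vector fields. Miller \cite{Miller} proposed to project onto a smaller
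space instead. On the torus $\mathbb{T}^3=\mathbb{R}^3/\mathbb{Z}^3$, his
model is
\begin{equation}\label{Model}
\partial_t u+\nu(-\Delta)^\alpha u+\mathbb{P}_{\M}((u\cdot\nabla)u)=0 .
\end{equation}
It is called the Fourier-restricted Euler equation when $\nu=0$, and the
Fourier-restricted hypodissipative Navier--Stokes equation when $\nu>0$ and
$0<\alpha<1$. The model keeps the energy and enstrophy identities of the true
equations, and Miller showed that it nonetheless has solutions that blow up in
finite time. Our purpose is to give a simpler proof of this result.

\subsection{Definition of the constraint space}

Let $\sigma=(1,1,1)$, and write $\mathcal{P}[k]$ for the set of vectors
obtained by permuting the entries of $k$. The frequency shells of
\cite{Miller} are, for $m\geq0$,
\begin{align*}
\M^+_{2m}&=\mathcal{P}\big[2^{2m}\sigma+3^m(1,0,-1)\big],\\
\M^+_{2m+1}&=\mathcal{P}\big[2^{2m+1}\sigma+3^m(1,1,-2)\big]
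\cup\mathcal{P}\big[2^{2m+1}\sigma+3^m(2,-1,-1)\big].
\end{align*}
Put $\M^+=\bigcup_{n\geq0}\M_n^+$ and $\M=\M^+\cup(-\M^+)$. For $k\in\M$, let
\[
w^k=\sigma-\frac{\sigma\cdot k}{|k|^2}\,k,\qquad v^k=\frac{w^k}{|w^k|},
\]
so that $v^k\cdot k=0$ and $v^{-k}=v^k$.

\begin{definition}
The space $\dot H^s_{\M}$ consists of the vector fields
$u\in\dot H^s(\mathbb{T}^3;\mathbb{R}^3)$ of the form
$u(x)=\sum_{k\in\M}\hat u(k)e^{2\pi ik\cdot x}$ with
$\hat u(k)\in\mathbb{C}v^k$. The projection onto this space is
\[
\mathbb{P}_{\M}f=\sum_{k\in\M}\big(v^k\cdot\hat f(k)\big)\,v^ke^{2\pi ik\cdot x}.
\]
\end{definition}

\begin{definition}
For an orthogonal matrix $Q$, let $u^Q(x)=Qu(Q^{-1}x)$, where $u$ is regarded
as a periodic field on $\mathbb{R}^3$. We call $u$ \emph{symmetric} if it is
odd, permutation symmetric, and $\sigma$-mirror symmetric. This means that
$u^Q=u$ when $Q$ is $-I$, a permutation matrix, or the reflection
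$M_\sigma=I-\frac23\sigma\otimes\sigma$.
\end{definition}

\subsection{Statement of the main results}

Throughout the paper,
\[
\lambda=\sqrt3,\qquad s_*=\frac{\log3}{2\log2},\qquad \ta=\frac{\alpha}{s_*},
\]
and for $n\geq0$,
\begin{align*}
a_n&=\sqrt2\,\pi\beta_n\lambda^{n+1},
&\beta_n&=\Big(1+\tfrac12\big(\tfrac34\big)^n\Big)^{-1/2},\\
d_n&=(12\pi^2)^\alpha\mu_n^\alpha\lambda^{2\ta n},
&\mu_n&=1+\tfrac23\big(\tfrac34\big)^n .
\end{align*}
Any quantity with shell index $-1$ is zero. The next three theorems together
make up the main result of \cite{Miller}, stated there as Theorems 1.11
and~1.12.

\begin{theorem}\label{ReductionThm}
Let $\nu\geq0$, $\alpha>0$, and $u^0\in\dot H^{s_*}_{\M}$. Then
\eqref{Model} has a unique maximal solution
$u\in C([0,T_{max});\dot H^{s_*}_{\M})$ with initial data $u^0$, and
$u\in C^1([0,T_{max});\dot H^{s_*}_{\M})$ when $\nu=0$. If
$T_{max}<\infty$, then $\|u(t)\|_{\dot H^{s_*}}\to\infty$ as $t\to T_{max}$.

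If $u^0$ is symmetric, then for all $0\leq t<T_{max}$ the solution is
symmetric and has the form
\begin{equation}\label{Ansatz}
u(x,t)=-2\sum_{n=0}^\infty\psi_n(t)\sum_{k\in\M_n^+}v^k\sin(2\pi k\cdot x),
\end{equation}
with real coefficients satisfying
\begin{equation}\label{Dyadic}
\partial_t\psi_n=-\nu d_n\psi_n+a_{n-1}\psi_{n-1}^2-a_n\psi_n\psi_{n+1}.
\end{equation}
\end{theorem}

The bounds on the blowup time are expressed through the functional
\[
H_s(t)=\sum_{n=0}^\infty\lambda^{-sn}\psi_n(t).
\]

\begin{theorem}\label{EulerThm}
Let $\nu=0$, and let $u^0\in\dot H^{s_*}_{\M}$ be symmetric and nonzero. Then
the solution blows up in finite time, and
\[
T_{max}\leq
\left(\left(\frac{3^{1/4}}{12(3^{1/4}-1)}\right)^{1/2}\|u^0\|_{L^2}
-H_{1/4}(0)\right)
\frac{6\sqrt3}{\pi\left(3^{3/8}-3^{5/16}\right)\|u^0\|_{L^2}^2}.
\]
\end{theorem}

\begin{theorem}\label{ViscousThm}
Let $\nu>0$, $0<\alpha<\frac{\log3}{6\log2}$, and $\ta<s<\frac13$. Set
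\[
c_s=\frac{\pi}{\sqrt3}\Big(\lambda^{1-s}-\lambda^{\frac{1+s}2}\Big),
\qquad
\kappa_s=c_s\big(1-\lambda^{-(1+s)}\big),
\]
\[
C_{\alpha,s}=\frac{(12\pi^2)^\alpha}
{c_s\big(1-\lambda^{-(1+s-4\ta)}\big)^{1/2}\big(1-\lambda^{-(1+s)}\big)^{1/2}}.
\]
If $u^0\in\dot H^{s_*}_{\M}$ is symmetric and $H_s(0)>C_{\alpha,s}\nu$, then
\[
T_{max}\leq\frac1{\kappa_sH_s(0)},
\qquad\text{and}\qquad
H_s(t)>\frac{H_s(0)}{1-\kappa_sH_s(0)t}\quad\text{for }0<t<T_{max}.
\]
\end{theorem}

\begin{remark}\label{MuRemark}
In \cite{Miller}, the factor $\mu_n$ is printed as
$(1+\frac23(\frac34)^n)^{-1/2}$. The symbol of $(-\Delta)^\alpha$ requires the
value given above. For example, $|k|^2=5$ on $\M_0^+$, so
$d_0=(20\pi^2)^\alpha$. The difference matters, because the estimate of the
dissipation in \cite[Section~7]{Miller} uses $\mu_n<1$, whereas in fact
$\mu_n>1$. We prove Theorem~\ref{ViscousThm} for the correct, larger
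dissipation, with the same constants $C_{\alpha,s}$ and $\kappa_s$ as in
\cite{Miller}.
\end{remark}

\subsection{Organization}

Section~\ref{LiteratureSection} compares our argument with earlier work. In
Section~\ref{PrelimSection}, we describe the geometry of the shells. In
Section~\ref{DynamicsSection}, we put the equation in closed form and deduce
Theorem~\ref{ReductionThm}. In Section~\ref{BlowupSection}, we prove
Theorems~\ref{EulerThm} and~\ref{ViscousThm}. The only result we quote is the
Picard theorem for semilinear evolution equations.

\section{Relationship to previous literature}\label{LiteratureSection}

The constraint space, the Ansatz \eqref{Ansatz}, and the strategy of reducing
to a dyadic model are all due to Miller \cite{Miller}, whose proof is the only
one we know of. Most of that proof is spent on Theorem~\ref{ReductionThm}. It
works with three families of frequencies and treats nine mode interactions in
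coordinates (Appendix~A of \cite{Miller}). From these it derives a bilinear
estimate in four cases (Appendix~B). It then propagates permutation symmetry
and oddness (Section~5), obtains a system for three sequences, and shows that
two of the sequences stay equal if they start equal (Section~6). Finally it
identifies this equality with mirror symmetry (Appendix~C).

Here all shells are generated by one formula, and the nine interactions are
replaced by Lemma~\ref{InteractionLemma}, which uses no coordinates. The
resulting system \eqref{FullSystem} holds for arbitrary data. The bilinear
estimate and the invariance of the symmetric class are visible in it, so no
equivariance properties of the equation and no intermediate system are needed.

Two of the geometric ideas have precedents. In a later paper on the full Euler
equation \cite{MillerPermutation}, Miller showed that his symmetry group is
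conjugate to the one generated by the coordinate reflections and a rotation by
$\frac\pi3$. We use this rotation to index the frequencies. The splitting of
the velocity in a triad into an in-plane part and a normal part is classical;
see for instance Moffatt \cite{Moffatt}.

Up to the bounded factors $\beta_n$ and $\mu_n$, the system \eqref{Dyadic} is
the dyadic model studied by Friedlander and Pavlovi\'c \cite{FP} and by Katz
and Pavlovi\'c \cite{KP}. For that model, Cheskidov \cite{Cheskidov} proved
blowup for large nonnegative data when $\ta<\frac13$. Zhang \cite{Zhang} has
recently shown that this exponent is sharp for smooth nonnegative data when
the shell ratio exceeds $2^{3/2}$, a range that does not include our ratio
$\sqrt3$.

We claim no new blowup mechanism for the dyadic model. Jeong and Li \cite{JL}
proved blowup through a Riccati inequality for a geometrically weighted sum of
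the amplitudes, and Miller uses the same device. We follow them in
Section~\ref{BlowupSection}, since this sum appears in the statements to be
proved. Our one addition there is to keep a positive term from a summation by
parts, which pays for the correction in Remark~\ref{MuRemark}.

\section{Definitions and preliminaries}\label{PrelimSection}

As usual, we read $(u\cdot\nabla)u$ as $\nabla\cdot(u\otimes u)$, whose
Fourier coefficients are defined for every $u\in L^2$. A \emph{solution} is a
function $u\in C([0,T);\dot H^{s_*}_{\M})$ that satisfies \eqref{Model} at
each Fourier mode. Applying Duhamel's formula to each mode shows that this is
the same as a mild solution.

Let $R$ be the linear map that fixes $\sigma$ and acts on the plane
$\sigma^\perp$ by
\[
R(x_1,x_2,x_3)=-(x_2,x_3,x_1).
\]
A cyclic shift turns this plane by $\frac{2\pi}3$, so $R$ is a rotation by
$\frac\pi3$ about the $\sigma$-axis. Note that $R^2$ is a permutation matrix
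and $R^3=-M_\sigma$. On $\sigma^\perp$ we have $I-R+R^2=0$, and therefore
$(I+R)^2=3R$. Also $|(I+R)x|=\sqrt3\,|x|$ for $x\in\sigma^\perp$.

With $e=(1,0,-1)$, define
\[
k_{n,j}=2^n\sigma+R^j(I+R)^ne,\qquad n\geq0,\quad j\in\mathbb{Z}/6\mathbb{Z}.
\]
For fixed $n$, these are the vertices of a regular hexagon perpendicular to
$\sigma$ and centered at $2^n\sigma$. Its radius and its side length both
equal $r_n=\sqrt2\,\lambda^n$. In particular,
\begin{equation}\label{Lengths}
\sigma\cdot k_{n,j}=3\cdot2^n,\qquad
|k_{n,j}|^2=3\cdot4^n+2\cdot3^n=3\cdot4^n\mu_n .
\end{equation}
By construction,
\begin{equation}\label{Triad}
k_{n,j}+k_{n,j+1}=k_{n+1,j}.
\end{equation}

\begin{lemma}\label{HexagonLemma}
For all $n\geq0$, we have
$\M_n^+=\{k_{n,j}:j\in\mathbb{Z}/6\mathbb{Z}\}$. Up to order and an overall
sign, the only triples in $\M$ with sum zero are
$(k_{n,j},k_{n,j+1},-k_{n+1,j})$.
\end{lemma}

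\begin{proof}
We have $(I+R)^{2m}e=3^mR^me$ and $(I+R)^{2m+1}e=3^mR^m(1,1,-2)$. The
$R$-orbit of $x\in\sigma^\perp$ consists of the cyclic shifts of $\pm x$. This
orbit is $\mathcal{P}[e]$ for $x=e$, and it is
$\mathcal{P}[(1,1,-2)]\cup\mathcal{P}[(2,-1,-1)]$ for $x=(1,1,-2)$. The first
claim follows.

Since $\sigma\cdot k>0$ on $\M^+$, a triple with sum zero is, up to order and
sign, $(p,q,-k)$ with $p,q,k\in\M^+$. A sum of two powers of two is a power of
two only when they are equal, so \eqref{Lengths} gives $p,q\in\M_n^+$ and
$k\in\M_{n+1}^+$ for some $n$. The components of $p$ and $q$ in $\sigma^\perp$
have length $r_n$, and their sum has length $\sqrt3\,r_n$. The angle between
them is therefore $\frac\pi3$, so $p$ and $q$ are adjacent vertices.
\end{proof}

\section{Dynamics of the Fourier-restricted model equation}
\label{DynamicsSection}

\subsection{Mode interactions}

\begin{lemma}\label{InteractionLemma}
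Let $p,q$ be adjacent vertices of $\M_n^+$, and let $k=p+q$. Then
\[
v^k\cdot p=v^k\cdot q=0,\qquad v^p\cdot q=v^q\cdot p,\qquad
v^p\cdot v^k=v^q\cdot v^k,
\]
and $4\pi(v^p\cdot q)(v^p\cdot v^k)=a_n$.
\end{lemma}

\begin{proof}
By \eqref{Lengths}, the vector $p-q$ is orthogonal to $\sigma$ and to $p+q=k$,
and hence to $v^k$. The vector $p+q$ is also orthogonal to $v^k$. Thus
$v^k\cdot p=v^k\cdot q=0$, and consequently
\[
w^p\cdot v^k=\sigma\cdot v^k=|w^k|.
\]
Next, $|w^p|^2=|\sigma\times p|^2/|p|^2=3r_n^2/|p|^2$. Using
$\sigma\cdot q=\sigma\cdot p$, $|q|=|p|$, and $|p-q|=r_n$, we find that
\[
w^p\cdot q=(\sigma\cdot p)\,\frac{|p|^2-p\cdot q}{|p|^2}
=3\cdot2^n\,\frac{r_n^2}{2|p|^2}=2^{n-1}|w^p|^2 .
\]
Therefore $v^p\cdot v^k=|w^k|/|w^p|$ and $v^p\cdot q=2^{n-1}|w^p|$. Both
numbers depend only on $n$, so they are unchanged when $p$ and $q$ are
exchanged. Their product is $2^{n-1}|w^k|$. This equals $a_n/(4\pi)$, because
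$|w^k|^2=3r_{n+1}^2/|k|^2=2(\frac34)^{n+1}\beta_n^2$.
\end{proof}

For $u\in\dot H^{s_*}_{\M}$, define complex amplitudes by
$\hat u(k)=iz_kv^k$. Since $u$ is real, $z_{-k}=-\bar z_k$. Hence $u$ is
determined by the numbers $z_{n,j}=z_{k_{n,j}}$.

\begin{proposition}\label{FullSystemProp}
Equation \eqref{Model} is equivalent to the system
\begin{multline}\label{FullSystem}
\partial_tz_{n,j}+\nu d_nz_{n,j}
=a_{n-1}z_{n-1,j}z_{n-1,j+1}\\
-\frac{a_n}2\big(z_{n+1,j}\bar z_{n,j+1}+z_{n+1,j-1}\bar z_{n,j-1}\big).
\end{multline}
\end{proposition}

\begin{proof}
The Fourier coefficient of $\nabla\cdot(u\otimes u)$ at $k$ is
$2\pi i\sum_{p+q=k}(k\cdot\hat u(p))\hat u(q)$. Thus \eqref{Model} says that
for all $k\in\M^+$,
\[
\partial_tz_k+\nu(4\pi^2|k|^2)^\alpha z_k
=2\pi\sum_{p+q=k}(v^p\cdot k)(v^q\cdot v^k)z_pz_q ,
\]
where the sum runs over ordered pairs in $\M$. By \eqref{Lengths} and the
identity $2^\alpha=\lambda^{\ta}$, we have $(4\pi^2|k|^2)^\alpha=d_n$ on
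$\M_n^+$.

By Lemma~\ref{HexagonLemma}, every term on the right comes from a triad
\eqref{Triad}. Fix such a triad $p+q=k$, with $p,q\in\M_n^+$ in either order,
and apply Lemma~\ref{InteractionLemma}. In the equation for $z_k$, the pairs
$(p,q)$ and $(q,p)$ each contribute $\frac{a_n}2z_pz_q$, since
$v^p\cdot k=v^p\cdot q$. In the equation for $z_p$, the pair $(k,-q)$
contributes nothing, since $v^k\cdot p=0$, and the pair $(-q,k)$ contributes
\[
2\pi(v^q\cdot p)(v^k\cdot v^p)z_{-q}z_k=-\frac{a_n}2z_k\bar z_q .
\]
Each $k_{n,j}$ is a summand in exactly two triads, with partners
$k_{n,j\pm1}$. It is the sum in exactly one triad if $n\geq1$, and in none if
$n=0$. These give the three terms in \eqref{FullSystem}.
\end{proof}

\subsection{Symmetric vector fields}

\begin{lemma}\label{SymmetryLemma}
A vector field $u\in\dot H^{s_*}_{\M}$ is symmetric if and only if there are
real numbers $\psi_n$ such that $z_{n,j}=\psi_n$ for all $n$ and $j$. In this
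case $u$ has the form \eqref{Ansatz}, and
$\|u\|_{L^2}^2=12\sum_n\psi_n^2$.
\end{lemma}

\begin{proof}
The field is odd exactly when $z_{-k}=-z_k$, that is, when every $z_k$ is
real. For odd $u$, we have $u^{M_\sigma}=u^{-M_\sigma}=u^{R^3}$.

Let $Q$ be a permutation matrix or $R^3$. Then $Q$ is orthogonal, fixes
$\sigma$, and preserves each shell. Hence $Qv^k=v^{Qk}$, and $u^Q=u$ if and
only if $z_{Qk}=z_k$ for all $k$. These matrices include $R^2$ and $R^3$, so
the group they generate contains $R$ and is transitive on each shell. This
proves the equivalence. The two formulas follow by pairing $k$ with $-k$ and
applying Parseval's identity.
\end{proof}

\subsection{Local wellposedness and the dyadic system}

We use the Picard theorem in the following standard form
\cite[Chapter~6, Theorem~1.4]{Pazy}. Let $S(t)$ be a strongly continuous
semigroup on a Banach space $X$, and let $F:X\to X$ be Lipschitz on bounded
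sets. Then for each $z^0\in X$, the equation
\[
z(t)=S(t)z^0+\int_0^tS(t-\tau)F(z(\tau))\diff\tau
\]
has a unique maximal solution $z\in C([0,T_{max});X)$. If $T_{max}<\infty$,
then $\|z(t)\|_X\to\infty$ as $t\to T_{max}$.

\begin{proof}[Proof of Theorem~\ref{ReductionThm}]
Let $X$ be the real Banach space of complex families $z=(z_{n,j})$ with
$\|z\|_X^2=\sum_{n,j}3^n|z_{n,j}|^2<\infty$. By \eqref{Lengths},
$|k_{n,j}|^{2s_*}$ is comparable to $4^{ns_*}=3^n$. Thus $u\mapsto z$ is an
isomorphism of $\dot H^{s_*}_{\M}$ onto $X$.

Write the right side of \eqref{FullSystem} as $B(z,z)$, where the real
bilinear map $B(z,\zeta)$ is defined by using $\zeta$ in the second factor of
each product. Since $a_n|\zeta_{n,j}|\leq\sqrt6\,\pi\|\zeta\|_X$, we have
\begin{equation}\label{Bilinear}
|B(z,\zeta)_{n,j}|\leq\sqrt6\,\pi\|\zeta\|_X
\big(|z_{n-1,j}|+|z_{n+1,j}|+|z_{n+1,j-1}|\big).
\end{equation}
Index shifts are bounded on $X$, so $B:X\times X\to X$ is bounded. The Picard
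theorem applies with $F(z)=B(z,z)$ and
$(S(t)z)_{n,j}=e^{-\nu d_nt}z_{n,j}$. When $\nu=0$, the integral equation also
gives $z\in C^1([0,T_{max});X)$. This proves the first part of the theorem.

By Lemma~\ref{SymmetryLemma}, the symmetric fields correspond to the closed
subspace $X_0\subset X$ of real families that do not depend on $j$. It is
clear from their formulas that $F$ and $S(t)$ map $X_0$ into itself. For
symmetric data we may therefore apply the Picard theorem in $X_0$. The
resulting solution is either global or unbounded in finite time, so by
uniqueness it is also the maximal solution in $X$. Setting $z_{n,j}=\psi_n$ in
\eqref{FullSystem} gives \eqref{Dyadic}.
\end{proof}

\begin{remark}
Smooth data stay smooth up to $T_{max}$. Indeed, for $r\geq1$ let $X^r$ be
defined like $X$, with the weight $3^{rn}$. By \eqref{Bilinear}, the operator
$B(\cdot,z(t))$ is bounded on $X^r$ and depends continuously on $t$. If
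$z^0\in X^r$, the linear equation
$\partial_t\zeta_{n,j}+\nu d_n\zeta_{n,j}=B(\zeta,z)_{n,j}$ with data $z^0$
thus has a solution in $C([0,T_{max});X^r)$. By uniqueness for this linear
equation in $X$, that solution is $z$.
\end{remark}

\section{Finite-time blowup}\label{BlowupSection}

In this section $u$ is a symmetric solution, $0<s<\frac13$, and either $\nu=0$
or $\ta<s$. On compact subintervals of $[0,T_{max})$, we have
$\psi_n=O(\lambda^{-n})$ uniformly, and then
$\partial_t\psi_n=O(\lambda^{-n/3})$ by \eqref{Dyadic}. This justifies all
termwise differentiations and rearrangements below. Put
\[
y_n=\lambda^{\frac{(1-s)n}2}\psi_n,\qquad
Y=\Big(\sum_{n=0}^\infty y_n^2\Big)^{1/2},
\]
and let $c_s>0$ be given by the formula in Theorem~\ref{ViscousThm}.

\begin{lemma}\label{GrowthLemma}
For all $0\leq t<T_{max}$,
\[
\frac{\diff H_s}{\diff t}\geq2.15\,c_sY^2
-\nu\sum_{n=0}^\infty d_n\lambda^{-sn}\psi_n .
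\]
\end{lemma}

\begin{proof}
Let $b=\lambda^{(1+s)/2}$ and $\delta=\lambda^{1-s}-b$. Then
$0<\delta<\frac b2$, because $1<\lambda^{(1-3s)/2}<3^{1/4}<\frac32$. After a
shift of the index, the quadratic terms of \eqref{Dyadic} contribute to
$\frac{\diff H_s}{\diff t}$ the quantity
\[
N=\sum_{n=0}^\infty a_n\lambda^{-sn}
\big(\lambda^{-s}\psi_n^2-\psi_n\psi_{n+1}\big)
=\sqrt2\,\pi\sum_{n=0}^\infty\beta_n
\big(\delta y_n^2+b(y_n^2-y_ny_{n+1})\big).
\]
Apply $y_n^2-y_ny_{n+1}\geq\frac12(y_n^2-y_{n+1}^2)$ and sum by parts. Since
$\beta_n$ is increasing and $\beta_{-1}=0$, this gives
\[
N\geq\sqrt2\,\pi\sum_{n=0}^\infty
\Big(\delta\beta_n+\frac b2(\beta_n-\beta_{n-1})\Big)y_n^2
\geq\sqrt2\,\pi\delta\sum_{n=0}^\infty(2\beta_n-\beta_{n-1})y_n^2 .
\]
From $\beta_0^2=\frac23$, $\beta_1^2=\frac8{11}$, and
$\beta_2^2=\frac{32}{41}$, we get $0.81<\beta_0<0.82$, $\beta_1>0.85$, and
$\beta_n>0.88$ for $n\geq2$. Hence $2\beta_n-\beta_{n-1}>0.88$ for every
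$n\geq0$. To conclude, note that $\sqrt2\,\pi\delta=\sqrt6\,c_s$ and
$0.88\sqrt6>2.15$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{EulerThm}]
With $\nu=0$, multiply \eqref{Dyadic} by $\psi_n$ and sum over $n$. The right
side telescopes to zero, so $\sum_n\psi_n^2=\frac1{12}\|u^0\|_{L^2}^2$ at all
times. Take $s=\frac14$. Since $Y^2\geq\sum_n\psi_n^2$,
Lemma~\ref{GrowthLemma} bounds $H_{1/4}$ from below, and the Cauchy--Schwarz
inequality bounds it from above:
\[
H_{1/4}(0)+\frac{c_{1/4}}6\|u^0\|_{L^2}^2\,t
\leq H_{1/4}(t)
\leq\frac{\|u^0\|_{L^2}}{\big(12(1-3^{-1/4})\big)^{1/2}}
\]
for all $0\leq t<T_{max}$. As
$c_{1/4}=\frac\pi{\sqrt3}(3^{3/8}-3^{5/16})$, solving for $t$ gives the stated
bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ViscousThm}]
Let $\theta=(1-\lambda^{-(1+s)})^{1/2}$. Since
$H_s=\sum_n\lambda^{-(1+s)n/2}y_n$, the Cauchy--Schwarz inequality gives
$\theta H_s\leq Y$.

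From $3^5<2^8$ we have $\alpha<\frac4{15}$, and so
$\mu_n^\alpha<(\frac53)^{4/15}<8^{1/15}<1.15$. Also $1+s-4\ta>0$. A second use
of the Cauchy--Schwarz inequality yields
\begin{align*}
\sum_{n=0}^\infty d_n\lambda^{-sn}\psi_n
&\leq1.15\,(12\pi^2)^\alpha\sum_{n=0}^\infty
\lambda^{-\frac{(1+s-4\ta)n}2}|y_n|\\
&\leq\frac{1.15\,(12\pi^2)^\alpha\,Y}
{\big(1-\lambda^{-(1+s-4\ta)}\big)^{1/2}}
=1.15\,c_s\theta C_{\alpha,s}Y .
\end{align*}
At any time when $H_s>C_{\alpha,s}\nu$, we have
$0<\theta C_{\alpha,s}\nu<Y$, and Lemma~\ref{GrowthLemma} gives
\[
\frac{\diff H_s}{\diff t}>2.15\,c_sY^2-1.15\,c_sY^2
=c_sY^2\geq\kappa_sH_s^2 .
\]
In particular $H_s$ increases as long as it exceeds $C_{\alpha,s}\nu$. It
exceeds this value at $t=0$, and hence on all of $[0,T_{max})$. Integrating
the differential inequality, we obtain
\[
0<\frac1{H_s(t)}<\frac1{H_s(0)}-\kappa_st\qquad\text{for }0<t<T_{max}.
\]
Both conclusions of the theorem follow.
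\end{proof}

\end{document}
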